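\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hitting distributions of correlated geometric Brownian motions and Poisson kernels on $NA$ groups of higher rank
\footnotetext{2020 MS Classification: Primary 60J45; Secondary 22E25, 60B15, 60J65.
{\it Key words and phrases}: Poisson kernel, exponential functionals, solvable Lie groups, perpetuities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poisson kernel $\nu$ of a left-invariant diffusion on a solvable group $NA$ is the hitting density of the boundary $N$. Its decay is known when $\dim A=1$ and on symmetric spaces. We determine $\nu(x)$ up to a factor $|x|^{o(1)}$, uniformly as $x\to\infty$, for every simply connected nilpotent $N$, every diagonal action of $A=\R^k$ and every contracting drift. Subelliptic diffusions and random walks are both covered. The answer is a variational problem for broken lines in $A$. It shows that $\nu$ has an exact decay exponent along every expanding one-parameter orbit of $A$, and that this exponent depends on the process only through its projection to $A$. We make the formula explicit for abelian $N$ and for the Heisenberg group. For correlated geometric Brownian motions the error is reduced to a power of $\log|x|$.
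\end{abstract}

\section{Introduction}

Let $W(t)$ be the Brownian motion in $\R^k$ with generator $\Delta-2\alpha\cdot\nabla$, started at $0$, and let $\lambda_1,\dots,\lambda_d$ be linear forms with $\lambda_j(\alpha)>0$. The processes $\exp\lambda_j(W(t))$ are {\it correlated geometric Brownian motions}, and the functionals
$$A_j=\int_0^\infty e^{2\lambda_j(W(t))}\,dt$$
are finite. Each of them has an inverse gamma law, by Dufresne's theorem \cite{Du}. The Gaussian mixture
\begin{equation}\label{mix}
\nu(x)=E\prod_{j=1}^d(4\pi A_j)^{-1/2}\exp(-x_j^2/4A_j),\qquad x\in\R^d,
\end{equation}
is the density of the point at which the diffusion generated by
\begin{equation}\label{op}
L=\Delta_a-2\alpha\cdot\nabla_a+\sum_{j=1}^d e^{2\lambda_j(a)}X_j^2,\qquad X_j=\partial/\partial x_j,
\end{equation}
reaches the boundary at infinity. If $k=1$ and the forms coincide, this is hyperbolic Brownian motion with drift. In that case Byczkowski and Ryznar \cite{BR} found the exact decay of the density of the functional stopped at a hitting time, and of the Poisson kernel of a half-space. Uniform estimates followed in \cite{BMR}.

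The question of how fast hitting densities decay has a wider natural setting. Let the $X_j$ be left-invariant fields on a nilpotent group $N$ on which $A=\R^k$ acts with weights $\lambda_j$. Then $L$ is invariant on the group $NA$, and the hitting density $\nu$ is the Poisson kernel that reproduces bounded harmonic functions \cite{R,DH}. Symmetric spaces of noncompact type and bounded homogeneous domains are groups of this form.

For $k=1$ there are two-sided bounds \cite{DHZ} and exact asymptotics \cite{BDH}. For $k\geq2$ the kernel is explicit on symmetric spaces, and the joint Laplace transform of the $A_j$ is a Whittaker function when the $\lambda_j$ are the simple roots of a root system \cite{BO}. Much less is known without such symmetry. The kernel lies between two different powers of $|x|$ \cite{Da,DH}. Penney and Urban proved explicit upper bounds \cite{PU1,PU2,PU3}, and Buraczewski and Damek found the tail of a suitable homogeneous norm under $\nu$ \cite{BD}. As far as we know, the true pointwise rate has not been determined, even for \eqref{mix} with $k=d=2$.

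Our main result, Theorem \ref{main}, gives this rate on all these groups. To a point $a\in A$ we attach the uniform distribution $\beta_a$ on the box $\{|x_j|\leq e^{\lambda_j(a)}\}\subset N$. We prove that, up to a factor $|x|^{o(1)}$, the value $\nu(x)$ is the supremum of
$$\exp\Big(-\sum_i\ell(a_i-a_{i-1})\Big)\,(\beta_{a_0}*\dots*\beta_{a_m})(x)$$
over broken lines $0=a_0,a_1,\dots,a_m$. Here $\ell(z)=|\alpha||z|+\alpha\cdot z$ for the operator \eqref{op}. The number of legs needed for accuracy $|x|^{\eps}$ does not depend on $x$, so the last factor is the volume of a semialgebraic set of fixed complexity. This yields the existence of exact exponents, including the best exponent in upper bounds by a homogeneous norm. The exponents need not be piecewise linear in the $\log|x_j|$, in contrast with symmetric spaces. We do not obtain multiplicative constants, and we do not treat the critical drifts, for which some $\lambda_j(\alpha)=0$.

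Conditioning on the $A$-component is the standard tool of the subject (see \cite{DHZ,PU1}), and the cost $\ell$ comes from Cram\'er's theory. The difficulty is that the conditional law is a convolution of an unbounded number of boxes in a noncommutative group, and it has to be evaluated at one point. We show that a nearly monotone piece of path can be replaced by its two ends, and that every path splits into boundedly many such pieces with a small total error. Broken lines play a similar role in the travelling salesman description of lamplighter groups \cite{P} and in the path model for buildings \cite{KM}. The cost of reaching two half-planes was computed by D\k{e}bicki, Ji and Rolski \cite{DJR} in their study of the maxima of two Brownian motions.

Section 2 fixes the setting. Section 3 contains the deterministic results on convolutions of boxes. In Section 4 we prove the main theorem and draw its general consequences. Section 5 gives the explicit formulas and returns to geometric Brownian motion.

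\section{Preliminaries}

Let $N$ be a simply connected nilpotent Lie group, identified with its Lie algebra $\R^d$ by the exponential map. Lebesgue measure is a Haar measure, and $y^{-1}=-y$. Let $A=\R^k$ act by automorphisms $D_a$ with $D_aX_j=e^{\lambda_j(a)}X_j$, where $X_1,\dots,X_d$ is the coordinate basis. The group $S=NA$ has the product $(y,a)(y',a')=(yD_ay',a+a')$ and acts on $N$ by $(y,a)x=yD_ax$. Put $|(y,a)|=\log(1+|y|)+|a|$.

We consider a probability measure $\mu$ on $S$ with the following properties.
\begin{itemize}
\item[(H1)] $\mu=p(y,a)\,dy\,da$, where $p$ is continuous and $p(g)\leq C_Ke^{-K|g|}$ for every $K$.
\item[(H2)] $\delta_g*\mu\leq C\mu^{*j_0}$ for some $j_0\geq1$ and all $g$ in a neighbourhood of $e$.
\item[(H3)] The mean $\bar a=\int a\,d\mu$ satisfies $\lambda_j(\bar a)<0$ for all $j$.
\end{itemize}
Conditions (H1) and (H2) hold if $p$ is continuous with compact support and $\{p>0\}$ generates $S$ as a semigroup. They also hold for the law at time $1$ of the diffusion generated by any left-invariant operator $Y_0+\sum_{i\geq1} Y_i^2$ such that $Y_1,Y_2,\dots$ generate the Lie algebra of $S$. In that case (H2) is the local parabolic Harnack inequality \cite{Bo}, and (H1) follows from the Gaussian bound at a fixed time. We write $p^*(a)=\sup_yp(y,a)$ and $\bar p(a)=\int p(y,a)\,dy$. Both functions have all exponential moments.

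Put $\Psi(\theta)=\log\int e^{\theta\cdot a}d\mu$ and
$$\Theta=\{\Psi\leq0\},\qquad \ell(z)=\max_{\theta\in\Theta}\theta\cdot z .$$
By (H2), $\mu(\theta\cdot a>0)>0$ for every $\theta\neq0$. Hence the convex set $\Theta$ is compact. It has interior points because $\bar a\neq0$, so $\nabla\Psi$ does not vanish on its boundary. The function $\ell$ is subadditive, Lipschitz and nonnegative, and it vanishes only on the ray through $\bar a$. By homogeneity and (H3),
\begin{equation}\label{coer}
|a|\leq C\big(\ell(a)+(\max_j\lambda_j(a))_-\big).
\end{equation}
For \eqref{op}, $\Theta$ is the ball $\{|\theta-\alpha|\leq|\alpha|\}$ and $\ell(z)=|\alpha||z|+\alpha\cdot z$.

Fix $v\in A$ with $\lambda_j(v)\geq1$ for all $j$. A polynomial has {\it weight} $\lambda$ if it is multiplied by $e^{\lambda(a)}$ when $D_a$ is applied to all its arguments. By the Campbell--Hausdorff formula,
\begin{equation}\label{bch}
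(y^1\cdots y^M)_j=y^1_j+\dots+y^M_j+(\text{a polynomial of weight }\lambda_j),
\end{equation}
where the polynomial involves only coordinates $y^i_l$ with $\lambda_l(v)<\lambda_j(v)$. Let
$$B_a=\{x:\ |x_j|\leq e^{\lambda_j(a)},\ j=1,\dots,d\},$$
and let $\beta_a$ be the uniform distribution on $B_a$. Then $B_a^{-1}=B_a$ and $B_aB_a\subset B_{a+Cv}$. Therefore, for $R\geq0$ and $y\in B_{a+Rv}$,
\begin{equation}\label{absorb}
\delta_y*\beta_a\leq e^{C(1+R)}\beta_{a+(R+C)v},\qquad \beta_a*\delta_y\leq e^{C(1+R)}\beta_{a+(R+C)v}.
\end{equation}
Applied to $y^{-1}$, these inequalities allow us to move the point mass to the other side.

Let $g_i=(y_i,\eta_i)$ be independent with law $\mu$, and put $(n_i,b_i)=g_1\cdots g_i$ and $b_0=0$. Thus $n_i$ is the ordered product of the elements $D_{b_{l-1}}y_l$, $l\leq i$. The exponential Chebyshev inequality and (H3) give
$$P\big(D_{b_{i-1}}y_i\notin B_{(R-ci)v}\big)\leq Ce^{-c(R+i)},\qquad R\geq0 .$$
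So $n_i$ converges to a limit $n_\infty$. Its law $\nu$ and the remainder $w_T=n_T^{-1}n_\infty$ satisfy
\begin{equation}\label{tail}
\nu(|x|>r)\leq Cr^{-c},\qquad P(|w_T|>Ce^{-cT})\leq Ce^{-cT}.
\end{equation}

\textbf{Basic relationship.} Let $\nu_a$ be the image of $\nu$ under $D_a$. By the Markov property,
\begin{equation}\label{basic}
\nu=E\,[\delta_{n_T}*\nu_{b_T}],\qquad T=0,1,2,\dots
\end{equation}
For $T=1$ this shows that $\nu$ has a bounded continuous density. We denote it by $\nu(x)$ and call it the {\it Poisson kernel}. We shall need the following Harnack inequality.

\begin{lem}\label{harnack}
If $R\geq0$, $y\in B_{a+Rv}$ and $|b-a|\leq R$, then
$$e^{-C(1+R)}\nu_a\leq\delta_y*\nu_b\leq e^{C(1+R)}\nu_a .$$
\end{lem}
\begin{proof}
Applying $D_{-a}$, we may take $a=0$. Since $\mu*\nu=\nu$, (H2) gives $g\nu\leq C\nu$ for $g$ in a symmetric neighbourhood $U$ of $e$. The element $(y,b)=(e,Rv)(D_{-Rv}y,0)(e,b-Rv)$ and its inverse are products of at most $C(1+R)$ elements of $U$.
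\end{proof}

The letters $c,C$ stand for positive constants which depend on the group and on $\mu$, and on other parameters only where this is indicated. The threshold in the words ``for large $t$'' may depend on all fixed parameters. We use the same symbol for a measure and its density.

\section{Convolutions along broken lines}

A {\it broken line} with $m\geq1$ legs is a sequence $\gamma=(a_0,\dots,a_m)$ in $A$. Unless stated otherwise, $a_0=0$. We put
$$\ell(\gamma)=\sum_{i=1}^m\ell(a_i-a_{i-1}),\qquad K_\gamma=\beta_{a_0}*\dots*\beta_{a_m}.$$
The density $K_\gamma$ is continuous. Deleting a vertex does not increase $\ell(\gamma)$.

The {\it defect} of a sequence $b_1,\dots,b_M$ is the least $\rho\geq0$ with this property: for each $j$, either $\lambda_j(b_i)\leq\lambda_j(b_l)+\rho$ for all $i\leq l$, or $\lambda_j(b_i)\geq\lambda_j(b_l)-\rho$ for all $i\leq l$.

\begin{lem}\label{collect}
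If $b_1,\dots,b_M$ has defect $\rho$ and $R=C(1+\rho+\log M)$, then
$$B_{b_1}B_{b_2}\cdots B_{b_M}\subset B_{b_1+Rv}\,B_{b_M+Rv}.$$
\end{lem}
\begin{proof}
Let $J^+=\{j:\lambda_j(b_M-b_1)>0\}$ and let $J^-$ be its complement. Both sets span subalgebras; call the corresponding subgroups $N^\pm$. By \eqref{bch}, each $y\in N$ factors uniquely as $y^-y^+$, and the maps $y\mapsto y^\pm$ are polynomial and commute with all $D_a$. For $j\in J^+$ we have
\begin{equation}\label{mono}
\lambda_j(b_i)\leq\lambda_j(b_l)+2\rho,\qquad i\leq l.
\end{equation}
This is clear under the first alternative in the definition of the defect. Under the second, $\lambda_j(b_i)\leq\lambda_j(b_1)+\rho\leq\lambda_j(b_M)+\rho\leq\lambda_j(b_l)+2\rho$. In the same way, \eqref{mono} holds for $j\in J^-$ and $i\geq l$.

Take $y^i\in B_{b_i}$, and put $u^0=e$ and $u^i=(y^1\cdots y^i)^+$. Then $u^i=(u^{i-1}y^i)^+$, so
$$u^i_j=u^{i-1}_j+P_j(u^{i-1},y^i),\qquad j\in J^+,$$
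where $P_j$ has weight $\lambda_j$ and $P_j(u,e)=0$. Each monomial of $P_j$ contains a coordinate of $y^i$. Hence it contains only coordinates $u_l$ with $\lambda_l(v)<\lambda_j(v)$.

Put $F=2Me^{2\rho}$. We claim that $|u^i_j|\leq F^{C_j}e^{\lambda_j(b_i)}$ for all $i$, with $C_j$ depending only on the group. Assume this for the coordinates with smaller $\lambda_l(v)$. By \eqref{mono} and homogeneity,
$$|P_j(u^{q-1},y^q)|\leq F^{C}e^{\lambda_j(b_q)}\leq F^{C+1}e^{\lambda_j(b_i)},\qquad q\leq i.$$
Summation over $q$ proves the claim. Thus $(y^1\cdots y^M)^+\in B_{b_M+Rv}$. The same argument for the inverse product, with $J^+$ and $J^-$ exchanged, gives $(y^1\cdots y^M)^-\in B_{b_1+Rv}$.
\end{proof}

\begin{lem}\label{block}
Let $b_1,\dots,b_M$ have defect $\rho$, and let $\sigma_i$ be a measure on $B_{b_i}$ of mass at most $1$. Suppose that $\sigma_1=\beta_{b_1}$ and $\sigma_M=\beta_{b_M}$. Then, with $R=C(1+\rho+\log M)$,
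$$\sigma_1*\dots*\sigma_M\leq e^{CR}\,\beta_{b_1+Rv}*\beta_{b_M+Rv}.$$
\end{lem}
\begin{proof}
For each $j$ select one of the variables $y^1_j$, $y^M_j$ with the larger range, and freeze all variables that are not selected. By \eqref{bch}, the map from the selected variables to $y^1\cdots y^M$ is a triangular bijection with Jacobian $1$. So the left-hand side has density at most $1/V$, where
$$V=\prod_j2\exp\max(\lambda_j(b_1),\lambda_j(b_M))=\frac{|B_{b_1}|\,|B_{b_M}|}{|B_{b_1}\cap B_{b_M}|}.$$
By Lemma \ref{collect} it is carried by points $x=yy'$ with $y\in B_{b_1+R'v}$ and $y'\in B_{b_M+R'v}$, where $R'$ is the number from that lemma. Take $R\geq R'+C$. For every $u\in B_{b_1}\cap B_{b_M}$ we have $x=(yu)(u^{-1}y')$, with $yu\in B_{b_1+Rv}$ and $u^{-1}y'\in B_{b_M+Rv}$. Hence $(\beta_{b_1+Rv}*\beta_{b_M+Rv})(x)\geq e^{-CR}/V$.
\end{proof}

Cutting a path into $m$ arbitrary pieces and using Lemma \ref{block} on each may produce a total loss as large as the length of the path, however large $m$ is. The next lemma chooses a scale at which this does not happen.

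\begin{lem}\label{cut}
For all $\Lambda,\eps>0$ there is an $m$ with the following property. For any $t>0$, any sequence $b_1,\dots,b_T$ with $\sum|b_{i+1}-b_i|\leq\Lambda t$ can be cut into at most $m$ blocks of consecutive terms whose defects add up to at most $\eps t$.
\end{lem}
\begin{proof}
Interpolate the sequence linearly and run the resulting curve on $[0,1]$ with constant speed, which is at most $\Lambda t$. Fix an integer $J\geq2$. At level $q$ divide $[0,1]$ into $J^q$ equal intervals. Let $L_q$ be the sum, over these intervals and over $j$, of the absolute increments of $\lambda_j$ along the curve. The sequence $L_q$ is nondecreasing and bounded by $C\Lambda t$. So $L_{q+1}-L_q\leq C\Lambda t/J$ for some $q<J$.

Let $I$ be an interval of level $q$, and let $\Delta_I$ be its contribution to $L_{q+1}-L_q$. For each $j$, either the rises or the falls of $\lambda_j$ over the $J$ subintervals of $I$ add up to at most $\Delta_I/2$. Therefore the terms whose parameters lie in $I$ have defect at most $\Delta_I+C\Lambda tJ^{-q-1}$. The sum of these bounds is at most $C\Lambda t/J$. Take $J$ large and $m=J^J$.
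\end{proof}

{\bf Examples.} We evaluate $K_\gamma$ in two cases. Put $h_j(\gamma)=\max_i\lambda_j(a_i)\geq0$.

If $N$ is abelian, let
$$\mathcal E(\gamma,x)=\sum_jh_j(\gamma)\quad\text{if }\log|x_j|\leq h_j(\gamma)\text{ for all }j,$$
and $\mathcal E(\gamma,x)=\infty$ otherwise.

If $N$ is the Heisenberg group, with $[X_1,X_2]=X_3$, write $f_i=\lambda_1(a_i)$ and $f'_l=\lambda_2(a_l)$. Let $i_*$ and $l_*$ be the first indices at which these sequences are maximal. Put $s(i,l)=\operatorname{sgn}(l-i)$ and $s_*=s(i_*,l_*)$. Let $\omega=\omega(\gamma,x)\geq0$ be the largest of the numbers
$$\begin{array}{ll}
f_i+f'_i&\text{for all }i,\\
f_i+\log|x_2|&\text{when }s(i,l_*)\neq s_*,\\
f'_l+\log|x_1|&\text{when }s(i_*,l)\neq s_*,\\
f_i+f'_l&\text{when }s(i,l)+s_*\neq s(i_*,l)+s(i,l_*).
\end{array}$$
Let $\mathcal E(\gamma,x)=h_1+h_2+\omega$ if
$$\log|x_1|\leq h_1,\qquad\log|x_2|\leq h_2,\qquad\log|x_3-s_*x_1x_2/2|\leq\omega,$$
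and $\mathcal E(\gamma,x)=\infty$ otherwise.

\begin{lem}\label{examples}
In both cases there is $C=C(m)$ such that, for lines with at most $m$ legs and $\mathcal E=\mathcal E(\gamma,x)$,
$$K_\gamma(D_{Cv}x)\leq C(1+\mathcal E)e^{-\mathcal E},\qquad K_\gamma(D_{-Cv}x)\geq C^{-1}e^{-\mathcal E}.$$
Both right-hand sides are read as $0$ when $\mathcal E=\infty$.
\end{lem}
\begin{proof}
Constants here depend on $m$. In the abelian case the $j$-th coordinate is a sum of independent uniform variables, the largest range being $[-e^{h_j},e^{h_j}]$. Its density is at most $e^{-h_j}$, vanishes outside $(m+1)$ times that range, and is at least $ce^{-h_j}$ on half of it.

In the Heisenberg case the third coordinate of $y^0\cdots y^m$ is $\sum y^i_3+\frac12\sum s(i,l)y^i_1y^l_2$. Eliminate $y^{i_*}_1$ and $y^{l_*}_2$ by the equations $\sum y^i_1=x_1$ and $\sum y^l_2=x_2$, and rescale the other variables to $[-1,1]$. The third coordinate becomes $s_*x_1x_2/2+P$. The polynomial $P$ has degree at most two, is affine in each variable and has no constant term. The four lines defining $\omega$ list its coefficients, so the largest coefficient is comparable to $e^{\omega}$. Now $K_\gamma(x)$ equals $\frac14e^{-h_1-h_2}$ times the density of $P$ at $x_3-s_*x_1x_2/2$, on the event that the two eliminated variables lie in their ranges.

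Clearly $|P|\leq Ce^\omega$. We claim that the density of $P$ is at most $C(1+\omega)e^{-\omega}$. Since $P$ contains the summand $y^0_3$, uniform on $[-1,1]$, it suffices to bound the probability that $P-y_3^0$ falls into an interval of length $2$, and we may assume $\omega$ large. Take a variable from the monomial with the largest coefficient. The slope $\zeta$ of $P$ in this variable is an affine function of the others, with largest coefficient comparable to $e^\omega$. So $|\zeta|\leq re^\omega$ has probability at most $Cr$. The probability in question is at most $E\min(1,1/|\zeta|)\leq C(1+\omega)e^{-\omega}$.

For the lower bound, suppose that $|x_1|\leq e^{h_1}/2$ and $|x_2|\leq e^{h_2}/2$. On a small cube around the origin the eliminated variables lie in their ranges. The polynomials $e^{-\omega}P$ belong to a compact family of nonzero harmonic polynomials vanishing at the origin. Each therefore exceeds $c$ on one ball of radius $c'$ in that cube, and is below $-c$ on another. Join the balls by parallel segments and use the uniform Lipschitz bound. For $|w|\leq c/2$ and small $r$, the set $\{|e^{-\omega}P-w|\leq r\}$ has measure at least $c''r$ in the cube. So the density is at least $c''e^{-\omega}/2$ on $[-ce^\omega/2,ce^\omega/2]$.

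Finally, $D_{\pm Cv}$ multiplies $x_3-s_*x_1x_2/2$ by $e^{\pm C(\lambda_1+\lambda_2)(v)}$, while it changes $\omega$ by at most $C\max(\lambda_1(v),\lambda_2(v))$. A large $C$ thus absorbs the constants in all three constraints.
\end{proof}

\section{Asymptotic behaviour of the Poisson kernel}

Let $Q_m(x)$ be the supremum of $e^{-\ell(\gamma)}K_\gamma(x)$ over broken lines with at most $m$ legs and with all $|a_i|\leq m\log|x|$. This section is devoted to the following result.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. For every $\eps>0$ there is an $m_0$ such that, for every $m\geq m_0$ and all sufficiently large $|x|$,
$$|x|^{-\eps}Q_m(x)\leq\nu(x)\leq|x|^{\eps}Q_m(x).$$
\end{thm}

\begin{lem}\label{lower}
Fix $\Lambda,\eps>0$ and $m$. For large $t$, every line $\gamma$ with an arbitrary first vertex $a_0$ and at most $m$ legs, each of length at most $\Lambda t$, satisfies
$$\nu_{a_0}\geq e^{-\ell(\gamma)-\eps t}K_\gamma .$$
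\end{lem}
\begin{proof}
Fix $\eps'>0$ and put $R=\eps't$. We show that, for large $t$,
\begin{equation}\label{leg}
\nu_a\geq e^{-\ell(b-a)-CR}\,\beta_a*\nu_b,\qquad|b-a|\leq\Lambda t .
\end{equation}
We may take $a=0$, and by Lemma \ref{harnack} we may assume $b\neq0$. Choose $\theta\in\Theta$ with $\theta\cdot b=\ell(b)$. Then $\Psi(\theta)=0$, and $u=\nabla\Psi(\theta)$ is a positive multiple of $b$ with $c\leq|u|\leq C$. Put $T=\lfloor|b|/|u|\rfloor$ and
$$G=\{|b_i-iu|\leq R\text{ and }|g_i|\leq R\text{ for all }1\leq i\leq T\}.$$
If the steps have law $e^{\theta\cdot a}\mu$, then $G$ has probability at least $1/2$ for large $t$, uniformly in $\theta$, by Kolmogorov's inequality and (H1). Undoing the change of measure gives $P(G)\geq e^{-\ell(b)-CR}$.

On $G$ we have $D_{b_{i-1}}y_i\in B_{(i-1)u+CRv}$, and the points $(i-1)u+CRv$ form a sequence of defect $0$. By Lemma \ref{collect}, $n_T=yy'$ with $y\in B_{CRv}$ and $y'\in B_{b+CRv}$. For a large constant $C'$, Lemma \ref{harnack} and \eqref{absorb} give
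$$\nu\geq e^{-CR}\beta_{C'Rv}*\nu,\qquad\beta_{C'Rv}*\delta_y\geq e^{-CR}\beta_0,\qquad\delta_{y'}*\nu_{b_T}\geq e^{-CR}\nu_b .$$
Insert \eqref{basic} into the first inequality, restrict to $G$, and use the other two. This proves \eqref{leg}.

Next fix $r$ with $\nu(B_{rv})\geq1/2$. The same two tools give $\nu\geq c\beta_{(r+C)v}*\nu\geq c'\beta_0$. Hence $\nu_a\geq c'\beta_a$ for all $a$. Apply \eqref{leg} to each leg, apply the last inequality at the last vertex, and take $\eps'$ small.
\end{proof}

\begin{lem}\label{net}
For all $T\geq0$ and $r\geq1$ we have $E[e^{\ell(b_T)};|b_T|\leq r]\leq Cr^k$.
\end{lem}
\begin{proof}
Take a $(1/r)$-net in $\Theta$ with at most $Cr^k$ points. For $|z|\leq r$, the number $e^{\ell(z)-1}$ is at most the sum of $e^{\theta\cdot z}$ over the net. Also $Ee^{\theta\cdot b_T}\leq1$ for $\theta\in\Theta$.
\end{proof}

{\bf Proof of Theorem \ref{main}.} Put $t=\log|x|$. The lower bound follows from Lemma \ref{lower}, as both densities are continuous. For the upper bound we take $\eps\leq1$. The constants $C$ in the exponents below do not depend on $\eps$.

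Since $x\in B_{tv}$, the line $(0,(t+C)v)$ shows that $Q_{m'}(x)\geq e^{-K_0t}$ for a constant $K_0$, all $m'\geq2|v|$ and large $t$. So contributions of order $e^{-(K_0+1)t}$ are negligible.

Let $T=\lceil\Lambda_1t\rceil$, with $\Lambda_1$ chosen below. Let $\phi_i$ be the image of the measure $p(y,\eta_i)\,dy$ under $D_{b_{i-1}}$. Then
\begin{equation}\label{conv}
\nu(x)=E\int(\phi_1*\dots*\phi_T)(xw_T^{-1})\,d\eta_1\cdots d\eta_T ,
\end{equation}
where $E$ refers to the steps after time $T$. Note that
\begin{equation}\label{crude}
\sup(\phi_1*\dots*\phi_T)\leq p^*(\eta_1)\,\bar p(\eta_2)\cdots\bar p(\eta_T).
\end{equation}

{\it Step 1: truncation.} By \eqref{crude}, the contribution of an event defined by $\eta_1,\dots,\eta_T$ and $w_T$ is at most a constant times its probability, with the law of $\eta_1$ taken proportional to $p^*$. This change does not affect the Chebyshev bounds behind \eqref{tail}. Conjugation by $x$ is linear, with norm at most $Ce^{dt}$. So we can choose $\Lambda_1$, and then $\Lambda$, such that only
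$$xw_T^{-1}x^{-1}\in B_0,\qquad\sum_{i\leq T}|\eta_i|\leq\Lambda t$$
gives a non-negligible contribution.

Let $m$ be given by Lemma \ref{cut} for these $\Lambda,\eps$, and put $R_0=\eps t/m$. By (H1) and the argument for \eqref{crude}, steps with $|g_i|>R_0$, $i\leq T$, contribute $O(e^{-Kt})$ for every $K$. We therefore replace $p$ by $p\,1_{\{|g|\leq R_0\}}$ in the definition of the $\phi_i$. Now $|\eta_i|\leq R_0$. The measure $\phi_i$ is carried by $B_{c_i}$, where $c_i=b_{i-1}+R_0v$. It has mass at most $\bar p(\eta_i)$, and
\begin{equation}\label{ends}
\phi_i\leq e^{CR_0}p^*(\eta_i)\,\beta_{c_i}.
\end{equation}

{\it Step 2: reduction to a broken line.} Fix $\eta_1,\dots,\eta_T$ and $w_T$ as in Step 1. Cut $c_1,\dots,c_T$ into at most $m$ blocks with total defect at most $\eps t$. Let $I$ be the set of the first and last indices of the blocks. Use \eqref{ends} for $i\in I$, and apply Lemma \ref{block} to each block. The numbers $R$ from that lemma add up to at most $C\eps t$ for large $t$, and $mR_0=\eps t$. We obtain
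$$\phi_1*\dots*\phi_T\leq e^{C\eps t}\prod_{i\in I}p^*(\eta_i)\prod_{i\notin I}\bar p(\eta_i)\;K_{\gamma'} .$$
The vertices of $\gamma'$ are the two ends of each block, translated by the corresponding $Rv$. Both sides are continuous, so the inequality holds at every point.

The first vertex of $\gamma'$ is $rv$ for some $r\geq0$. Write $xw_T^{-1}=y^{-1}x$ with $y\in B_0$. Two applications of \eqref{absorb} give $\delta_y*\beta_{rv}\leq C\beta_0*\beta_{(r+C)v}$. Let $\gamma$ arise from $\gamma'$ by replacing its first vertex with the two vertices $0$ and $(r+C)v$. It has at most $2m$ legs, and its vertices have norm at most $(\Lambda+C)t$. Hence
$$K_{\gamma'}(xw_T^{-1})\leq CK_\gamma(x)\leq Ce^{\ell(\gamma)}Q_{m_0}(x)$$
for a sufficiently large $m_0$ independent of $x$.

{\it Step 3: summation.} For consecutive elements $i<i'$ of $I$, put $z_i=\sum_{i<l<i'}\eta_l$, so that $|z_i|\leq\Lambda t$. As $\ell$ is subadditive and Lipschitz,
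$$\ell(\gamma)\leq\sum_i\ell(z_i)+C\eps t .$$
For fixed $I$, the sums $z_i$ involve disjoint sets of variables, all integrated against $\bar p$. By Lemma \ref{net} and the integrability of $p^*$, the contribution of $I$ to \eqref{conv} is at most $e^{C\eps t}(C\Lambda t)^{2km}Q_{m_0}(x)$. There are at most $(T+1)^{2m}$ sets $I$. Thus $\nu(x)\leq e^{C\eps t}Q_{m_0}(x)$ for large $t$. Since $\eps$ is arbitrary and $Q_m$ increases with $m$, the theorem follows. \qed

\medskip
The function $Q_m$ depends on $\mu$ only through $\Theta$. This gives our first consequence.

\begin{cor}
If two measures satisfying {\rm(H1)--(H3)} have the same set $\Theta$, then the ratio of their Poisson kernels is $|x|^{o(1)}$ as $x\to\infty$.
\end{cor}

For instance, on the group $NA$ of a symmetric space, consider any operator as in Section 2 which acts on functions of $a$ as the Laplace--Beltrami operator does. Its Poisson kernel equals the classical one up to $|x|^{o(1)}$.

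For the next consequence we use two published results. The volume of the fibres of a globally subanalytic family, where finite, is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{CLR}. The structure $\R_{\rm an,exp}$ is o-minimal \cite{DMM}, so every function of one variable definable in it has a limit, possibly infinite, at $+\infty$.

\begin{cor}\label{exponent}
Let $(\mathcal X_t)$ be a family of nonempty subsets of $N$, definable in $\R_{\rm an,exp}$, such that $ct\leq\log|x|\leq Ct$ on $\mathcal X_t$ for large $t$. Then the limit
$$\kappa(\gamma)=-\lim_{t\to\infty}t^{-1}\log\sup_{\mathcal X_t}K_{t\gamma}\in[0,\infty]$$
exists for every broken line $\gamma$, and
$$\lim_{t\to\infty}t^{-1}\log\sup_{\mathcal X_t}\nu=-\inf_\gamma\big(\ell(\gamma)+\kappa(\gamma)\big).$$
\end{cor}

Let $H\in A$ have all $\lambda_j(H)>0$. The corollary applies to the orbits $\mathcal X_t=\{D_{tH}x\}$, $x\neq e$, and to nonconstant polynomial curves evaluated at $e^t$. It also applies to the spheres $\{\max_j|x_j|^{1/\lambda_j(H)}=e^t\}$, where it gives the best exponent in a bound for $\nu$ by this homogeneous norm.

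\begin{proof}
Up to its normalization, $K_\gamma(x)$ is the volume of a bounded semialgebraic set with parameters $x$ and $e^{\lambda_j(a_i)}$. So the function defining $\kappa(\gamma)$ is definable, and its limit exists. The lower bound for $\nu$ follows from Lemma \ref{lower}.

For the upper bound, fix $\eps$ and $m=m_0$. Take times $t_q\to\infty$ realizing the upper limit, and lines $\gamma_q$ which realize $\sup_{\mathcal X_{t_q}}Q_m$ up to a factor $2$. Along a subsequence, $\gamma_q/t_q$ converges to a line $\gamma$. Let $\gamma^r$ be $\gamma$ with all vertices but the first moved by $rv$, where $r>0$. For large $q$, each box of $\gamma_q$ lies in the corresponding box of $t_q\gamma^r$. Hence $K_{\gamma_q}\leq e^{Cmrt_q}K_{t_q\gamma^r}$. The upper limit is thus at most $-\ell(\gamma^r)-\kappa(\gamma^r)+Cmr+C\eps$. Let $r\to0$ and then $\eps\to0$.
\end{proof}

For joint tails the convolution can be removed from the formula on every group. For a nonconstant polynomial $P$ on $N$, let
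$$h_P(\gamma)=\max\big(\lambda_{j_1}(a_{i_1})+\dots+\lambda_{j_r}(a_{i_r})\big).$$
The maximum is over $r\geq1$, $i_1\leq\dots\leq i_r$ and words with $(X_{j_1}\cdots X_{j_r}P)(e)\neq0$, the $X_j$ acting as left-invariant fields.

\begin{cor}
For nonconstant polynomials $P_1,\dots,P_q$ and numbers $u_1,\dots,u_q>0$,
$$\lim_{t\to\infty}\frac1t\log\nu\{|P_l|\geq e^{tu_l}\text{ for all }l\}=-\inf\{\ell(\gamma):h_{P_l}(\gamma)\geq u_l\text{ for all }l\}.$$
\end{cor}
\begin{proof}
Let $\gamma$ satisfy the constraints, and let $\gamma'=t(\gamma+\eps v)$, with all vertices translated. Lemmas \ref{harnack} and \ref{lower} give $\nu\geq e^{-t\ell(\gamma)-C\eps t}K_{\gamma'}$. For large $t$, the $i$-th box of $\gamma'$ contains all products of a fixed number of elements $sX_j$ with $|s|\leq e^{t\lambda_j(a_i)+\eps t/2}$. The coefficient of $s_1\cdots s_r$ in $P((s_1X_{j_1})\cdots(s_rX_{j_r}))$ is $(X_{j_1}\cdots X_{j_r}P)(e)$. So the supremum of $|P_l(y^0\cdots y^m)|$ over the boxes is at least $ce^{t(u_l+\eps/2)}$. A polynomial of bounded degree on a cube of fixed dimension is below $r$ times its supremum only on a set of relative measure $o(1)$ as $r\to0$. Hence the event has $K_{\gamma'}$-probability tending to $1$.

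Conversely, by \eqref{tail} we may restrict to $|x|\leq e^{\Lambda t}$ for a large $\Lambda$. On the event we also have $\log|x|\geq ct$. Move each vertex but the first to a lattice point near its translate by $Cv$. Theorem \ref{main} then bounds $\nu(x)$ by $e^{\eps t}$ times a sum of $t^{O(1)}$ terms $e^{-\ell(\gamma)}K_\gamma(x)$, with boundedly many legs. By Taylor's formula, $K_\gamma$ charges the event only if $h_{P_l}(\gamma)\geq tu_l-C$ for all $l$. The line $(0,\gamma+Cv)$ then satisfies the constraints with $tu_l$, so $\ell(\gamma)$ is at least $t$ times the infimum, minus a constant.
\end{proof}

\section{Explicit formulas and geometric Brownian motion}

For the two examples of Section 3 put
$$\Phi(x)=\inf_\gamma\big(\ell(\gamma)+\mathcal E(\gamma,x)\big).$$
In the abelian case a line must visit, in any order, all the half-spaces $\{\lambda_j\geq\log|x_j|\}$. It pays for its length $\ell$ and for the heights it attains. Only the vertices which realize the maxima in $\mathcal E$ matter. So $d$ legs suffice for abelian $N$, and four legs suffice for the Heisenberg group.

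\begin{thm}\label{explicit}
If $N$ is abelian or the Heisenberg group, then $\nu(x)=|x|^{o(1)}e^{-\Phi(x)}$ as $x\to\infty$.
\end{thm}
\begin{proof}
Let $t=\log|x|$. By Lemma \ref{harnack}, $\nu(D_{\pm Cv}x)$ is comparable to $\nu(x)$. The upper bound now follows from Theorem \ref{main} and Lemma \ref{examples}, since $\mathcal E=O(t)$ whenever it is finite and the vertices are $O(t)$.

The line $(0,Ctv)$ shows that $\Phi\leq Ct$. Take a line within $1$ of the infimum and delete the vertices that do not matter. Then $\ell(a_i)\leq Ct$ and $h_j\leq Ct$. Each remaining vertex realizes some $h_j\geq0$, or occurs in the term realizing $\omega\geq0$. In both cases $\max_j\lambda_j(a_i)\geq-Ct$. So $|a_i|\leq Ct$ by \eqref{coer}, and Lemmas \ref{lower} and \ref{examples} give the lower bound.
\end{proof}

For geometric Brownian motions the error is much smaller.

\begin{thm}
The density \eqref{mix} satisfies, for large $|x|$,
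$$(\log|x|)^{-C}e^{-\Phi(x)}\leq\nu(x)\leq(\log|x|)^{C}e^{-\Phi(x)},$$
where $\Phi$ is computed with $\ell(z)=|\alpha||z|+\alpha\cdot z$.
\end{thm}
\begin{proof}
Let $t=\log|x|$, so that $\Phi\leq K_0t$. Consider the grid of mesh $1/t$ in $[0,T]$, where $T$ is a large multiple of $t$. Let $G$ be the event that
\begin{itemize}
\item[(i)] $W$ oscillates by at most $C$ on each interval of the grid, and $|W|\leq Ct$ on $[0,T]$;
\item[(ii)] $\lambda_j(W(s))\leq-cs$ for all $s\geq T$ and all $j$.
\end{itemize}
The constants can be chosen so that $P(G^c)\leq e^{-2(K_0+1)t}$. Let $M_j\geq0$ be the maximum of $\lambda_j(W)$ on the grid. On $G$,
\begin{equation}\label{AM}
ct^{-1}e^{2M_j}\leq A_j\leq Cte^{2M_j}.
\end{equation}

The variables $1/A_j$ have all moments. By the Schwarz inequality, $G^c$ contributes $O(e^{-(K_0+1)t})$ to \eqref{mix}. On $G$, if $M_j<\log|x_j|-C\log t$ for some $j$, the integrand is at most $t^Ce^{-t^2}$. Otherwise let $\gamma$ be the line through the positions of $W$ at the maximizing times, taken in order. The line $(0,\gamma+(C\log t)v)$ has finite $\mathcal E$. So the integrand is at most
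$$t^Ce^{-\sum M_j}\leq t^{C'}e^{-\Phi(x)}e^{\ell(\gamma)}.$$
Sum over the $t^{O(1)}$ choices of the times, and apply Lemma \ref{net}, whose proof also works for $W$. This gives the upper bound.

For the lower bound take $\gamma$ as in the proof of Theorem \ref{explicit}, and let $\gamma'=(0,\gamma+(\log t)v)$. To a leg $z$ of $\gamma'$ allot the time $s=1+|z|/2|\alpha|\leq Ct$. The density of $W(s)$ within distance $2$ of $z$ is at least $ct^{-k/2}e^{-\ell(z)}$. A Brownian bridge from $0$ to $0$ of duration $s$ stays in $\{\max_j\lambda_j\leq1\}$ with probability at least $ct^{-C}$. Indeed, this set contains a translate of an open cone around $-v$, and staying deep inside the cone costs a constant factor on each dyadic time scale from either end.

Require that $W$ pass within distance $1$ of the vertices of $\gamma'$ at the allotted times. Require also that the bridges in between, and the increment of $W$ after the last vertex, stay in the above set. This event has probability at least $t^{-C}e^{-\ell(\gamma)}$. The same is true of its intersection with $G$, where we take $T$ larger than the total allotted time. On the intersection $|M_j-h_j(\gamma')|\leq C$. By \eqref{AM}, $x_j^2\leq A_j\leq t^Ce^{2h_j(\gamma)}$ for large $t$. So the integrand in \eqref{mix} is at least $t^{-C}e^{-\sum h_j(\gamma)}$.
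\end{proof}

We finish with an example in which $\Phi$ is not piecewise linear. Let $k=d=2$, let $\lambda_1,\lambda_2$ be distinct unit vectors with $\lambda_1\cdot\lambda_2>0$, and let $\alpha$ be a positive multiple of $\lambda_1+\lambda_2$. Put $u_j=\log|x_j|>0$, and define $z$ by $\lambda_j(z)=u_j$. Write
$$\theta=\alpha+|\alpha|z/|z|=\theta_1\lambda_1+\theta_2\lambda_2\in\Theta .$$
If $u_1=u_2$, then $\theta=2\alpha$ and $0<\theta_j<2\alpha\cdot\lambda_j$, so $\theta_j\lambda_j$ is an interior point of $\Theta$. This remains true when $u_1/u_2$ is close to $1$. Suppose a line first visits a point $a$ with $\lambda_1(a)\geq u_1$, and then a point $a'$ with $\lambda_2(a')\geq u_2$. Then
$$\ell(\gamma)\geq\theta\cdot a+\theta_2\lambda_2(a'-a)\geq\theta_1u_1+\theta_2u_2=\ell(z).$$
The other order is symmetric, so the segment $(0,z)$ is optimal. On an open cone of values of $(u_1,u_2)$ we thus have
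$$\Phi(x)=u_1+u_2+\alpha\cdot z+|\alpha||z| .$$
The last term is the square root of a positive definite quadratic form in $\log|x_1|$ and $\log|x_2|$. Hence this Poisson kernel is not comparable to any finite sum of products of real powers of $|x_1|$ and $|x_2|$.

\end{document}
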